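# A short proof that random serial dictatorship is a 2-approximation for metric bipartite matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshelevich and Zhu proved that random serial dictatorship is a $(1+\sqrt2)$-approximation for maximum-weight bipartite matching with metric weights. We give a short, direct proof that also improves the factor to $2$. It compares one fixed optimal matching with each round of the algorithm and sums over the rounds. The same observations improve their bound for partial one-sided preferences from $3-(2-\sqrt2)\alpha$ to $3-\alpha$.

## 1. The problem and the result

We use the model of Anshelevich and Zhu [2]. There are $n$ agents and $n$ items, and agent $x$ has value $w(x,y)$ for item $y$. The values satisfy the bipartite triangle inequality

$$
w(x,y)\le w(x,y')+w(x',y')+w(x',y) \tag{T}
$$

for all agents $x,x'$ and items $y,y'$. Taking $x'=x$ and $y'=y$ shows that values are nonnegative. Each agent has a fixed strict ranking of the items, consistent with her values. Equal values are allowed.

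In *random serial dictatorship* (RSD), the agents act in uniformly random order, and each takes her favorite remaining item. Let $\mathrm{RSD}$ denote the expected weight of the resulting matching, and let $\mathrm{OPT}$ denote the maximum weight of a perfect matching.

**Previous results.** Serial dictatorship in an arbitrary order is a $3$-approximation, by Kalyanasundaram and Pruhs [6]. The main theorem of Anshelevich and Zhu [2, Theorem 1] is

$$
\mathrm{OPT}\le(1+\sqrt2)\,\mathrm{RSD}.
$$

To our knowledge, this is the best previous bound, and theirs is the only published proof. They also give examples on which the ratio tends to $(1+\sqrt5)/2$. For complete non-bipartite metric graphs, Anshelevich and Sekar [1] proved that RSD is a $2$-approximation. It is shown in [2] that their method alone cannot beat $3$ in the bipartite case.

**What is new.** We prove a stronger theorem, under the same hypotheses, by a simpler argument.

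> **Theorem 1.** For every $n\ge1$ and every instance, $\mathrm{OPT}\le 2\,\mathrm{RSD}$.

Section 2 contains the whole proof and uses no outside results. Section 3 compares it with the earlier proof. Section 4 extends it to partial preferences.

## 2. Proof of Theorem 1

Let $x_1,\dots,x_n$ be the random order, and let $y_t$ be the item taken by $x_t$. The items available in round $t$ are $Y_t=\{y_t,\dots,y_n\}$. Put

$$
f_t(x)=\max_{y\in Y_t}w(x,y),\qquad g_t=\mathbb E\,w(x_t,y_t),
$$

so that $\mathrm{RSD}=g_1+\dots+g_n$.

**Step 1: each round bounds the optimum.** Fix $t$, and consider an edge $(x,y_s)$ of an optimal matching. If $s\ge t$, then $w(x,y_s)\le f_t(x)$. If $s<t$, then (T) along the path $x,y_t,x_s,y_s$ gives

$$
w(x,y_s)\le f_t(x)+w(x_s,y_t)+w(x_s,y_s).
$$

Each agent and each item occurs once in the optimal matching, so

$$
\mathrm{OPT}\le\sum_{s=1}^n f_t(x_s)+\sum_{s=1}^{t-1}\bigl(w(x_s,y_s)+w(x_s,y_t)\bigr). \tag{1}
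$$

**Step 2: move one agent.** Let $v_{s,t}$ be the value $x_s$ would receive if she were moved to position $t$, with the others kept in the same relative order. For fixed $s$ and $t$, the new order is again uniformly random. Hence

$$
\mathbb E\,v_{s,t}=g_t.
$$

The following statements hold for every order.

**(a)** *If $t\le s$, then $f_t(x_s)=v_{s,t}$.*

Moving her to position $t$ leaves the first $t-1$ picks unchanged.

**(b)** *If $t>s$, then $f_t(x_s)\le v_{s,t-1}$.*

We show that all of $Y_t$ is available to her at position $t-1$. Skipping her original turn leaves a superset of the items left in the original run. Then $x_{s+1},\dots,x_{t-1}$ pick in both runs. Each pick preserves the inclusion, because an agent's favorite in the larger set either lies outside the smaller set or is also her favorite there.

**(c)** *For each $s$, we have $\sum_{t>s}w(x_s,y_t)\le\sum_{t>s}v_{s,t}$.*

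If she waits $j$ extra turns, only $j$ items of $Y_s$ disappear, so she gets her $(j+1)$-st favorite in $Y_s$ or better. As $j$ runs from $1$ to $n-s$, these favorites run through $Y_s\setminus\{y_s\}=\{y_{s+1},\dots,y_n\}$.

**Step 3: sum over the rounds.** By (a) and (b), for each $s$,

$$
\mathbb E\sum_{t=1}^n f_t(x_s)\le\sum_{t=1}^{s}g_t+\sum_{t=s}^{n-1}g_t\le \mathrm{RSD}+g_s .
$$

Now sum (1) over $t=1,\dots,n$, take expectations, and apply (c):

$$
\begin{aligned}
n\,\mathrm{OPT}
&\le\sum_{s=1}^n(\mathrm{RSD}+g_s)+\sum_{1\le s<t\le n}(g_s+g_t)\\
&=(n+1)\,\mathrm{RSD}+(n-1)\,\mathrm{RSD}\\
&=2n\,\mathrm{RSD}. \qquad\blacksquare
\end{aligned}
$$

## 3. Comparison and credit

The proof in [2] is an induction over the residual instances left by the algorithm. After each pick it repairs the optimal matching. It bounds the cost of that repair using an auxiliary *minimum*-weight perfect matching.

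This leads to a structural dichotomy: either the expected drop in the optimum is at most $\rho$ times the expected gain of the algorithm, or every perfect matching of the residual instance is already a $\rho$-approximation. Balancing the two cases requires $\rho=2+1/\rho$, which gives $1+\sqrt2$.

The proof above needs no residual optima, repairs, minimum-weight matching, dichotomy or balancing parameter. The optimal matching stays fixed. The metric enters only in (1), and randomness enters only through the identity $\mathbb E\,v_{s,t}=g_t$.

The tools of Step 2 are classical. Moving one element of a random permutation, together with the inclusion in (b), comes from the analysis of the Ranking algorithm of Karp, Vazirani and Vazirani [7]; see Goel and Mehta [5] and Birnbaum and Mathieu [4]. Bhalgat, Chakrabarty and Khanna [3] applied this device to the ordinal welfare of RSD. They also note the familiar fact behind (c), that the $j$-th agent to pick gets one of her top $j$ items.

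Our contribution is to combine these tools with inequality (1). Routing the triangle inequality through the current item $y_t$ produces exactly the terms that they control.

## 4. Partial preferences

Suppose that only the top $m=\alpha n$ entries of each ranking are known, where $m\in\{0,\dots,n\}$. The algorithm of [2] runs RSD for $m$ rounds and then matches the remaining agents and items uniformly at random. Anshelevich and Zhu proved a ratio of $3-(2-\sqrt2)\alpha$ for it [2, Theorem 3]. They obtained $3-\alpha$ for $\alpha\le 1/2$ with a different algorithm, which needs rankings from both sides. We show that one side suffices.

> **Theorem 2.** Let $M$ be the matching obtained from $m=\alpha n$ rounds of RSD followed by a uniformly random completion. Then $\mathrm{OPT}\le(3-\alpha)\,\mathbb E\,w(M)$.

*Proof.* The case $m=n$ is Theorem 1, so assume $\ell=n-m\ge1$. We keep the notation of Section 2 for a full run of RSD whose first $m$ rounds are those of the algorithm. Set $g_0=0$ and $Y_{n+1}=\emptyset$, and define

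$$
A=\sum_{t=1}^m g_t,\qquad H(x)=\sum_{y\in Y_{m+1}}w(x,y),\qquad R=\mathbb E\,H(x_{m+1}).
$$

By symmetry, $\mathbb E\,H(x_s)=R$ for every $s>m$. The random completion therefore has expected weight $\frac1\ell\sum_{s>m}\mathbb E\,H(x_s)=R$, and $\mathbb E\,w(M)=A+R$.

*The first $m$ rounds.* Take expectations in (1), using (a), (b) and $w(x_s,y_t)\le f_t(x_s)$. This gives

$$
\mathrm{OPT}\le(n-t+1)g_t+2(t-1)g_{t-1}+\sum_{s<t}g_s .
$$

Sum over $t=1,\dots,m$. For $1\le s<m$, the coefficient of $g_s$ is $(n-s+1)+2s+(m-s)=n+m+1$. The coefficient of $g_m$ is smaller by $2m$. Thus

$$
m\,\mathrm{OPT}\le(n+m+1)A-2m\,g_m. \tag{2}
$$

*The completion.* For an optimal edge $(x,y)$, let $x'$ be the agent matched to $y$ in $M$. Summing (T) over $y'\in Y_{m+1}$ gives

$$
\ell\,w(x,y)\le H(x)+H(x')+\ell\,w(x',y).
$$

Summing over the optimal edges, we obtain

$$
\ell\,\mathrm{OPT}\le 2\sum_{s=1}^nH(x_s)+\ell\,w(M). \tag{3}
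$$

For $s\le m$, write

$$
H(x_s)=w(x_s,y_{m+1})+\sum_{y\in Y_{m+2}}w(x_s,y).
$$

The first term has expectation at most $g_m$, by (b). For the second, move $x_s$ to position $m+1$. By the inclusion proved in (b), all of $Y_{m+2}$ is then available to her. The new order is uniform, so her total value for the available items has expectation $R$. Since values are nonnegative, $\mathbb E\,H(x_s)\le g_m+R$. Taking expectations in (3) gives

$$
\ell\,\mathrm{OPT}\le 2nR+2m\,g_m+\ell(A+R). \tag{4}
$$

When we add (2) and (4), the terms $2m\,g_m$ cancel:

$$
n\,\mathrm{OPT}\le(2n+1)A+(2n+\ell)R\le(2n+\ell)(A+R).
$$

Since $(2n+\ell)/n=3-\alpha$, the theorem follows. $\blacksquare$

We do not claim that these bounds are tight. By Theorem 1 and the examples in [2], the worst-case ratio of RSD lies between $(1+\sqrt5)/2$ and $2$.
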